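# Sharp non-uniqueness of renormalized solutions to the advection–diffusion equation with autonomous velocity fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a time-independent divergence-free velocity field on $\mathbb T^2$, lying in $L^p$ for all $p<2$, for which a generic smooth datum has a continuum of solutions to the advection–diffusion equation in $L^\infty_{t,x}\cap L^2_tH^1_x$. All of them satisfy the local energy equality. This settles two problems left open by Moerschell and Sorella. We also locate the threshold for uniqueness, which lies strictly below $L^2$. For autonomous fields in $L^2\log^{-\alpha}L(\mathbb T^d)$, uniqueness always holds if and only if $\alpha\le4$ when $d=2$, and if and only if $\alpha\le 2$ when $d\ge3$.

## 1. Introduction

Let $d\ge2$, $T>0$, and let $b$ be a divergence-free velocity field on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. We ask how much integrability of $b$ is needed for uniqueness in

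$$
\partial_t\theta+\operatorname{div}(b\theta)=\Delta\theta\quad\text{on }(0,T)\times\mathbb T^d,\qquad \theta(0,\cdot)=\theta_{\rm in}\in L^\infty(\mathbb T^d).\tag{ADE}
$$

We use three notions of solution. The second is the one in [MS].

**Definition 1.** Let $b\in L^1_{t,x}$ be divergence-free. A *weak solution* is a distributional solution of (ADE) in $L^\infty_{t,x}\cap L^2_tH^1_x$. It is *parabolic* if

$$
\partial_t\frac{\theta^2}2+\operatorname{div}\Big(b\frac{\theta^2}2\Big)\le\Delta\frac{\theta^2}2-|\nabla\theta|^2\tag{1.1}
$$

in distributions. It is *renormalized* if $\theta\in C([0,T];L^2)$ and, for all $\beta\in C^2(\mathbb R)$, $\varphi\in C^\infty(\mathbb T^d)$ and $0\le s\le t\le T$,

$$
\int\beta(\theta(t))\varphi-\int\beta(\theta(s))\varphi=\int_s^t\!\!\int\Big(\beta(\theta)(\Delta\varphi+b\cdot\nabla\varphi)-\beta''(\theta)|\nabla\theta|^2\varphi\Big).\tag{1.2}
$$

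A renormalized solution is parabolic, with equality in (1.1). It also satisfies the global energy balance between any two times.

The following results are known.

- Weak solutions are unique if $b\in L^2_{t,x}$; see Bonicatto, Ciampa and Crippa [BCC].
- For each fixed $p<2$, Moerschell and Sorella [MS] construct a field in $L^\infty_tL^p_x(\mathbb T^2)$, and another in $L^p_tL^\infty_x(\mathbb T^2)$, each admitting two parabolic solutions with the same datum. They leave open whether non-uniqueness can occur with equality in (1.1), and whether it can occur for an autonomous planar field.
- Cheskidov and Liu [CL] obtain non-unique weak solutions for a field with $\int G_A(\|b(t)\|_{L^\infty})\,dt<\infty$ for all $A>0$, where $G_A(s)=s^2\exp(-A\log^{3/4}(e+s))$. The energy of their nontrivial solution jumps upward at $t=0$. They also prove that, for $b\in L^{2,\infty}_tL^\infty_x$, a finite-energy solution with zero datum vanishes if it satisfies the energy inequality from almost every time.

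We measure integrability in the classes

$$
Z_\alpha=L^2\log^{-\alpha}L=\Big\{b:\int\Phi_\alpha(|b|)<\infty\Big\},\qquad\Phi_\alpha(s)=\frac{s^2}{\log^\alpha(e+s)},\qquad\alpha\ge0 .
$$

They increase with $\alpha$, and $L^2\subset Z_\alpha\subset L^p$ for every $p<2$.

**Theorem 1.1.** *There is an autonomous divergence-free field $b\in\bigcap_{\alpha>4}Z_\alpha(\mathbb T^2)$, smooth outside a compact set of Hausdorff dimension zero, with the following properties.*

1. *There are two different strongly continuous contraction semigroups $S^1,S^2$ on $L^2$ such that $t\mapsto S^i_t\theta_{\rm in}$ is a renormalized solution of (ADE) for every $\theta_{\rm in}\in L^\infty$ and $i=1,2$.*
2. *For every $T>0$ and every $\theta_{\rm in}$ in an open dense subset of $C^\infty$, problem (ADE) has a continuum of renormalized solutions.*

**Theorem 1.2.** *There is an autonomous divergence-free field $b\in\bigcap_{\alpha>2}Z_\alpha(\mathbb T^3)$ with properties 1 and 2 of Theorem 1.1.*

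Both exponents are optimal, and uniqueness holds at the endpoints.

**Theorem 1.3.** *Let $b$ be divergence-free. Problem (ADE) has at most one weak solution in each of the following cases:*

- *(a) $d=2$, $b$ is autonomous and $b\in Z_4(\mathbb T^2)$;*
- *(b) $d\ge2$ and $b\in Z_2((0,T)\times\mathbb T^d)$.*

**Remark 1.4.** Adding dummy variables to the field and the solutions of Theorem 1.2 gives non-unique renormalized solutions in every dimension $d\ge3$. Hence the threshold for autonomous fields is the one stated in the abstract. Since $L^{2,\infty}\subset Z_\alpha$ for $\alpha>1$, Theorem 1.3(b) covers all weak-$L^2$ fields, a borderline case discussed in [MS, Section 3.1]. We do not decide the case of time-dependent planar fields with $2<\alpha\le4$.

Our examples also bear on the stationary equation. For it, Zhikov [Z] proved uniqueness of $H^1$ solutions when $b\in L^2$, and gave a three-dimensional counterexample with $b\in L^p$, $p<3/2$. Cieślak and Ożański [CO] obtained counterexamples for $d\ge4$ and $p<2(d-1)/(d+1)$, and list the range $d=3$, $3/2<p<2$ as open. The next statement covers all $p<2$ and, by lifting, all $d\ge2$.

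**Corollary 1.5.** *Let $b$ be the field of Theorem 1.1 or 1.2. For some smooth $f$, the equation $-\Delta u+\operatorname{div}(bu)=f$ has two distinct mean-zero solutions in $H^1\cap L^\infty$, both satisfying $\int|\nabla u|^2=\int fu$.*

Several ingredients come from earlier work. The link between uniqueness and the failure of skew-symmetry of $b\cdot\nabla$ on $H^1$ is due to Zhikov [Z], as is the kind of angular cancellation used in Section 5. For pure transport, non-uniqueness of skew-adjoint extensions goes back to Aizenman [A]. Cones based on a Cantor set appear in examples of the Lavrentiev gap; see Balci, Diening and Surnachev [BDS] and the work of Zhikov cited there.

The closest predecessors of Theorem 1.3 concern the stationary Dirichlet problem. Zhikov [Z] proved uniqueness of approximation solutions if $\varepsilon\|b\|_{L^{2-\varepsilon}}\to0$. Surnachev [S] proved uniqueness in the plane if $\varepsilon^{1/2}\|b\|_{L^{2-\varepsilon}}$ stays bounded, a condition that forces $b\in Z_\alpha$ for all $\alpha>1$. From these works we take the use of Lipschitz truncations, averaged over the truncation level. Part (b) refines the commutator method of [DL, BCC].

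### 1.1. Heuristics and strategy of the proofs

This subsection is only motivation. By Taylor dispersion, a shear layer of width $a$, whose stream function has height $h$, conducts like a wire of conductivity $ah^2$. We lay such a wire along $\{y=0\}$ and pinch it on a Cantor set $K$.

If the resistance $\int dx/(ah^2)$ is finite, a current can cross $K$ with finite energy. If $K$ has positive capacity, a function of finite energy can have a voltage drop concentrated on $K$. When both conditions hold, the equation does not determine whether $K$ is a closed switch (no voltage drop) or an open one (no current). In both positions the product of current and voltage vanishes, so no energy is lost on $K$.

To implement this, we use a reflection that reverses $b$. The operator $b\cdot\nabla$ then exchanges even and odd functions. We give it its maximal domain on one parity and its minimal domain on the other. Each of the two choices generates a semigroup, and two explicit functions show that the choices differ.

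## 2. Preliminaries

We write $X\lesssim Y$ if $X\le CY$, where $C$ may depend on fixed functions and exponents but not on the running variables. We often use that $\Phi_\alpha(s)\lesssim\Phi_\alpha(t)$ whenever $s\lesssim t$.

A compact set $\Sigma\subset\mathbb T^d$ is *thin* if its projection on each coordinate axis is Lebesgue null. Almost every line parallel to an axis misses a thin set. Hence a bounded function that is locally Lipschitz outside a thin set, with square-integrable gradient, belongs to $H^1$.

### 2.1. The transport operator

Let $d\in\{2,3\}$ and let $b\in L^{3/2}(\mathbb T^d)$ be autonomous and divergence-free. Recall that $H^1\subset L^6$ and $L^{3/2}\subset H^{-1}$. Set

$$
Bu=\operatorname{div}(bu),\qquad\mathcal W=\{u\in H^1:Bu\in H^{-1}\},\qquad[u,v]=\langle Bu,v\rangle+\langle Bv,u\rangle .
$$

With the graph norm, $\mathcal W$ is a Hilbert space on which $[\cdot,\cdot]$ is continuous. Let $\mathcal W_0$ be the closure of $C^\infty$ in $\mathcal W$.

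We say that Lipschitz functions $v_n$ converge *boundedly* to $v$ if $v_n\to v$ uniformly, $\sup_n\|\nabla v_n\|_\infty<\infty$ and $\nabla v_n\to\nabla v$ a.e. For Lipschitz $v$ we have $Bv=b\cdot\nabla v$, so bounded convergence implies convergence in $\mathcal W$. In particular, Lipschitz functions belong to $\mathcal W_0$.

**Lemma 2.1.** *A function $v\in\mathcal W$ belongs to $\mathcal W_0$ if and only if $[u,v]=0$ for all $u\in\mathcal W$.*

*Proof.* For smooth $v$, the identity $[u,v]=0$ is the definition of $Bu$. It extends to $v\in\mathcal W_0$ by continuity.

If $v\notin\mathcal W_0$, the Hahn–Banach theorem in $H^1\times H^{-1}$ gives $(f,u)\in H^{-1}\times H^1$ such that $\langle f,\varphi\rangle+\langle B\varphi,u\rangle$ vanishes for smooth $\varphi$ but not for $\varphi=v$. This means that $Bu=f$ and $[u,v]\ne0$. ∎

For $u\in\mathcal W$, Lipschitz $\varphi$, and $\beta\in C^2(\mathbb R)$ with $\beta''$ bounded, define the defect in the chain rule

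$$
\mathcal E_\beta(u,\varphi)=\langle Bu,\beta'(u)\varphi\rangle+\int\beta(u)\,b\cdot\nabla\varphi .
$$

It vanishes when $\beta$ is affine, and it depends on $u$ only through its values near $\operatorname{supp}\varphi$.

**Lemma 2.2.** *The defect is separately continuous in $u\in\mathcal W$ and, under bounded convergence, in $\varphi$. If $b$ is smooth outside a compact set $\Sigma$, then $\mathcal E_\beta(u,\varphi)$ depends only on the values of $u$ and $\varphi$ in an arbitrarily small neighbourhood of $\Sigma$.*

*Proof.* The maps $u\mapsto\beta'(u)$ and $u\mapsto\beta(u)$ are continuous from $H^1$ to $H^1$ and to $L^3$, respectively. This gives continuity in $u$. Continuity in $\varphi$ follows by dominated convergence.

If $\varphi$ vanishes near $\Sigma$, then $Bu=b\cdot\nabla u\in L^2$ near $\operatorname{supp}\varphi$, and so $\mathcal E_\beta(u,\varphi)=\int b\cdot\nabla(\beta(u)\varphi)=0$. By linearity, a general $\varphi$ may therefore be multiplied by any cutoff equal to $1$ near $\Sigma$. ∎

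Let $R$ be the reflection $x_j\mapsto-x_j$. We say that $R$ *reverses* $b$ if $b(Rx)=-Rb(x)$. In this case

$$
B(u\circ R)=-(Bu)\circ R.\tag{2.1}
$$

### 2.2. Cantor sets

For $0<r\le1$ put

$$
\lambda(r)=100+\log(1/r),\qquad\Lambda(r)=\lambda(r)\log^2\lambda(r),\qquad\text{so that}\quad\int_0^1\frac{dr}{r\Lambda(r)}<\infty.\tag{2.2}
$$

Let $N(r)$ be either $\Lambda(r)$ or $1/(r\Lambda(r))$. Since $-1<r\Lambda'/\Lambda<0$, in both cases $N$ is strictly decreasing and $rN(r)$ is strictly increasing. As $r\to0$, we have $N(r)\to\infty$ and $rN(r)\to0$.

**Lemma 2.3.** *There are a compact null set $K\subset[0,1/2]\subset\mathbb T$ and a continuous function $U(s,t)$ on $\mathbb R^2$ with the following properties. The function $U$ is even in $t$ and smooth for $t\ne0$, and $U(s,t)-s$ is $1$-periodic in $s$. It is locally constant on $\{|t|<\operatorname{dist}(s,K)\}$. For $0<t\le1$,*

$$
|\{s\in\mathbb T:\operatorname{dist}(s,K)\le t\}|\lesssim tN(t),\qquad|\nabla U(s,t)|\lesssim\frac{\mathbf 1_{\{\operatorname{dist}(s,K)\le t\}}}{tN(t)},\tag{2.3}
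$$

$$
\partial_sU\ge0,\qquad\int_0^1\partial_sU(s,t)\,ds=1.\tag{2.4}
$$

*Proof.* Define $\ell_n$ by $N(\ell_n)=2^nN(1/2)$. The monotonicity of $rN(r)$ gives $2\ell_{n+1}<\ell_n$. Start from $[0,1/2]$ and, at each step, replace every interval of length $\ell_n$ by its two extreme closed subintervals of length $\ell_{n+1}$. Let $K$ be the limit set, and let $\mu$ give mass $2^{-n}$ to each interval of generation $n$. Extend $\mu$ periodically.

If $\ell_{n+1}<t\le\ell_n$, then $N(t)$ is comparable to $2^n$. The $t$-neighbourhood of $K$ has measure at most $3t\,2^{n+1}$, which proves the first bound in (2.3) and $|K|=0$. An interval of length $2t$ meets at most four intervals of generation $n$, so $\mu([s-t,s+t])\lesssim1/N(t)$. Both bounds are trivial for $t>1/2$.

Let $M$ be a primitive of $\mu$; it is continuous and $M(s+1)=M(s)+1$. Let $\kappa\in C_c^\infty(-1,1)$ be an even probability density, and set

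$$
U(s,t)=\int M(s-t\xi)\kappa(\xi)\,d\xi .
$$

For $t>0$,

$$
\nabla U(s,t)=\frac1t\int\Big(1,-\frac{s-s'}t\Big)\kappa\Big(\frac{s-s'}t\Big)\,d\mu(s').
$$

The remaining assertions follow from these two formulas. ∎

## 3. The velocity field on $\mathbb T^2$

### 3.1. Choice of the parameters

We use coordinates $(x,y)$ with $|y|\le1/2$. Take $K$ and $U$ from Lemma 2.3 with $N=\Lambda$, and set $\Sigma=K\times\{0\}$. This set is thin, and by (2.3) it has dimension zero.

We call the components of $\mathbb T\setminus K$ *gaps*. Set $\delta=0$ on $K$, and on a gap $J=(x_-,x_+)$ set

$$
\delta(x)=\frac{(x-x_-)(x_+-x)}{x_+-x_-}.
$$

Then $\frac12\operatorname{dist}(x,K)\le\delta\le\operatorname{dist}(x,K)$, $\delta\le1/4$ and $|\delta'|\le1$. Writing $\lambda=\lambda(\delta(x))$, define the width and the height of the layer on $\mathbb T\setminus K$ by

$$
a=\frac{\delta}{\log^4\lambda},\qquad h=\lambda\log^4\lambda .
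$$

Since $|\frac{d}{dx}\lambda|\le1/\delta$, we have

$$
a\le\delta,\qquad ah=\delta\lambda,\qquad|a'|\lesssim1,\qquad\frac{|h'|}h\lesssim\frac1{\delta\lambda}=\frac1{ah}.\tag{3.1}
$$

On the set $\{k\le\lambda<k+1\}$, the function $\delta$ is comparable to $e^{-k}$. By (2.3), this set has measure $\lesssim e^{-k}k\log^2k$. Consequently

$$
\int_{\mathbb T}\frac{dx}{ah^2}=\int_{\mathbb T}\frac{dx}{\delta\lambda^2\log^4\lambda}\lesssim\sum_{k\ge100}\frac1{k\log^2k}<\infty,\tag{3.2}
$$

and, for $\alpha>4$,

$$
\int_{\mathbb T}\frac{h^2}{a\lambda^\alpha}\,dx=\int_{\mathbb T}\frac{\lambda^{2-\alpha}\log^{12}\lambda}{\delta}\,dx\lesssim\sum_{k\ge100}k^{3-\alpha}\log^{14}k<\infty.\tag{3.3}
$$

### 3.2. Construction of the velocity field

Fix an even $g\in C_c^\infty(-1,1)$ with $\int(g')^2=1$. Define

$$
\Psi(x,y)=h(x)\,g\Big(\frac y{a(x)}\Big)\quad\text{for }x\notin K,\qquad\Psi(x,y)=0\quad\text{for }x\in K .
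$$

The function $\Psi$ vanishes near every point $(x,y)$ with $x\in K$ and $y\ne0$, so it is smooth outside $\Sigma$. There we set

$$
b=(b_1,b_2)=(-\partial_y\Psi,\partial_x\Psi).
$$

Since $\Psi$ is even in $y$, the reflection $y\mapsto-y$ reverses $b$. By (3.1),

$$
|b|\lesssim\frac ha\,\mathbf 1_{\{|y|<a\}}.\tag{3.4}
$$

### 3.3. Main properties

**Proposition 3.1.** *The following hold.*

1. *The field $b$ is divergence-free on $\mathbb T^2$ and belongs to $Z_\alpha$ for every $\alpha>4$.*
2. *There are $u,v\in\mathcal W$, respectively even and odd in $y$, with $[u,v]=-1$.*
3. *There are Lipschitz functions $\eta_n:\mathbb T^2\to[0,1]$, each equal to $1$ near $\Sigma$, whose supports shrink to $\Sigma$ and which satisfy $|y||\nabla\eta_n|+y^2|b\cdot\nabla\eta_n|\lesssim1$ uniformly in $n$.*

*Proof of 1.* We have $\log(e+h/a)\gtrsim\lambda$. By (3.4), $\int\Phi_\alpha(|b|)$ is therefore bounded by a multiple of the integral in (3.3). In particular, $b\in L^{3/2}$.

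For smooth $\varphi$ and $x\notin K$,

$$
\int b_1\varphi\,dy=\int\Psi\,\partial_y\varphi\,dy=O(ah),
$$

and this tends to zero as $x$ approaches $K$. Apply the divergence theorem on $(x_-+\varepsilon,x_+-\varepsilon)\times\mathbb T$ and let $\varepsilon\to0$. We obtain

$$
\int_{J\times\mathbb T}b\cdot\nabla\varphi=0\qquad\text{for every gap }J.\tag{3.5}
$$

Summing over the gaps gives $\operatorname{div}b=0$.

*Proof of 2.* Define

$$
u(x,y)=U(x,y)-x,\qquad v(x,y)=-\frac1{h(x)}\,g'\Big(\frac y{a(x)}\Big),
$$

with $v=0$ for $x\in K$.

The function $u$ is periodic in $x$ and even in $y$, so it is continuous on $\mathbb T^2$. By (2.3), $\int_0^1|\nabla U|^2dx\lesssim1/(|y|\Lambda(|y|))$. Hence $u\in H^1$ by (2.2).

On $\{x\in J,\ |y|<a(x)\}$ we have $u=c_J-x$ for a constant $c_J$. Extend $c_J-x$ from $\overline J$ to a smooth function on $\mathbb T$, and apply (3.5) to $(c_J-x)\varphi$. This gives

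$$
\int_{J\times\mathbb T}u\,b\cdot\nabla\varphi=\int_{J\times\mathbb T}b_1\varphi .
$$

Summing over $J$, we find $Bu=-b_1\in L^{3/2}$. Thus $u\in\mathcal W$.

The function $v$ is bounded and smooth outside $\Sigma$, and $|\nabla v|\lesssim(ah)^{-1}\mathbf 1_{\{|y|<a\}}$ by (3.1). So $v\in H^1$ by (3.2). For $x\notin K$, we compute the Jacobian of $(\Psi,v)$ in the variables $x$ and $\xi=y/a$:

$$
b\cdot\nabla v=\frac1a\Big(-\frac{h'}hgg''-\frac{h'}h(g')^2\Big)(\xi)=\partial_yF,\qquad F:=-\frac{h'}h\,(gg')\Big(\frac ya\Big).
$$

By (3.1) and (3.2), $\int F^2\lesssim\int dx/(ah^2)<\infty$.

We claim that $Bv=\partial_yF$ on the whole torus. The field $Y=bv-(0,F)$ is integrable, and it is smooth and divergence-free on each $J\times\mathbb T$. Its first component is

$$
b_1v=\frac1a\,g'\Big(\frac ya\Big)^2.\tag{3.6}
$$

This is a probability density in $y$, which concentrates at $y=0$ as $x$ approaches $K$. The divergence theorem therefore gives, for smooth $\varphi$,

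$$
\int_{J\times\mathbb T}Y\cdot\nabla\varphi=\varphi(x_+,0)-\varphi(x_-,0)=\int_J\partial_x\varphi(x,0)\,dx .
$$

Since $|K|=0$, the sum over all gaps equals $\int_{\mathbb T}\partial_x\varphi(x,0)\,dx=0$. This proves the claim, and so $v\in\mathcal W$.

Finally, $\partial_yu=0$ wherever $F\neq0$. By (3.6),

$$
[u,v]=-\int b_1v-\int F\,\partial_yu=-1 .
$$

*Proof of 3.* Let $\varrho=\max\{\delta(x),|y|\}$. Choose a smooth $\zeta:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Set $\eta_n=\zeta(\lambda(\varrho)/n)$, with $\eta_n=1$ on $\Sigma$. The supports shrink to $\Sigma$. Where $\nabla\eta_n\ne0$ we have $\lambda(\varrho)\le2n$, so

$$
|\nabla\eta_n|\lesssim\frac1{\varrho\lambda(\varrho)}\le\frac1{|y|}.
$$

Where $b\ne0$ we have $|y|<a$ and $\varrho=\delta$. There (3.1) and (3.4) give

$$
|b||\nabla\eta_n|\lesssim\frac ha\cdot\frac1{ah}\le\frac1{y^2}.\qquad∎
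$$

## 4. Proof of Theorem 1.1

In the first two subsections, $b$ is any field as in Section 2.1.

### 4.1. From domains to semigroups

We call a subspace $D\subset\mathcal W$ *admissible* if it has the following two properties.

- **(A1)** $D=\{v\in\mathcal W:[u,v]=0\text{ for all }u\in D\}$.
- **(A2)** $\mathcal E_\beta(u,\varphi)=0$ for all $u\in D$, $\varphi\in C^\infty$, and $\beta\in C^2$ with $\beta''$ bounded.

By (A1), $D$ is closed and contains $\mathcal W_0$, and $\langle Bu,u\rangle=0$ for $u\in D$.

**Lemma 4.1.** *Every admissible $D$ gives rise to a strongly continuous contraction semigroup on $L^2$ whose orbits with bounded data are renormalized solutions. Different admissible subspaces give different semigroups.*

*Proof.* **The generator.** Consider $P=1-\Delta+B:D\to H^{-1}$. We have $\langle Pu,u\rangle=\|u\|_{H^1}^2$ and $Bu=Pu-u+\Delta u$. Hence $\|u\|_{\mathcal W}\lesssim\|Pu\|_{H^{-1}}$, so $P$ is injective with closed range.

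Suppose that $v\in H^1$ annihilates the range. Testing with smooth $u$ gives $Bv=v-\Delta v$, so $v\in\mathcal W$. For every $u\in D$ we then have $0=\langle Pu,v\rangle=[u,v]$. By (A1), $v\in D$, and the choice $u=v$ gives $v=0$. Thus $P$ is an isomorphism.

Let $L=\Delta-B$ with domain $P^{-1}(L^2)$. This domain is dense in $D$, hence in $L^2$. Moreover $\langle Lu,u\rangle=-\|\nabla u\|_2^2$, and $1-L$ is onto $L^2$. By the Lumer–Phillips theorem, $L$ generates a strongly continuous contraction semigroup $S$. The semigroup determines $D$, which is the closure in $\mathcal W$ of the domain of its generator.

**Renormalization.** Let $\theta_{\rm in}$ be in the domain of $L$, and let $\theta(t)=S_t\theta_{\rm in}$. Then $\theta\in C^1_tL^2$, and $\theta=P^{-1}(\theta-\partial_t\theta)$ is continuous with values in $D$. If $\beta''$ is bounded, (A2) gives

$$
\frac d{dt}\int\beta(\theta)\varphi=\langle\Delta\theta-B\theta,\beta'(\theta)\varphi\rangle=\int\beta(\theta)(\Delta\varphi+b\cdot\nabla\varphi)-\int\beta''(\theta)|\nabla\theta|^2\varphi .
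$$

This is (1.2). In particular,

$$
\|\theta(t)\|_2^2+2\int_0^t\|\nabla\theta\|_2^2=\|\theta_{\rm in}\|_2^2 .
$$

Now approximate an arbitrary datum in $L^2$ by data in the domain of $L$. The last identity, applied to differences, shows that the orbits $\theta_n$ converge to $\theta$ in $C_tL^2\cap L^2_tH^1$. Hence $\beta(\theta_n)\to\beta(\theta)$ in $C_tL^1\cap L^1_tL^3$, and $\beta''(\theta_n)|\nabla\theta_n|^2\to\beta''(\theta)|\nabla\theta|^2$ in $L^1_{t,x}$. So (1.2) passes to the limit.

If $\theta_{\rm in}$ takes values in a compact interval $I$, choose $\varphi=1$ and a convex $\beta\ge0$, with $\beta''$ bounded, that vanishes exactly on $I$. Then (1.2) shows that $\theta$ takes values in $I$. The restriction on $\beta''$ can now be dropped, and $\beta(s)=s$ shows that $\theta$ solves (ADE). ∎

### 4.2. Domains defined by a reflection

Suppose that $R:x_j\mapsto-x_j$ reverses $b$, and write $u=u^e+u^o$ for the decomposition into even and odd parts. By (2.1), both projections are bounded on $\mathcal W$ and preserve $\mathcal W_0$. Define

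$$
D^e=\{u\in\mathcal W:u^o\in\mathcal W_0\},\qquad D^o=\{u\in\mathcal W:u^e\in\mathcal W_0\}.
$$

Thus $D^e$ contains every even element of $\mathcal W$, and $D^o$ contains every odd one.

**Lemma 4.2.** *Suppose in addition that $b$ is smooth outside a thin set $\Sigma\subset\{x_j=0\}$.*

1. *The space $D^e$ is admissible.*
2. *Suppose there are Lipschitz $\eta_n:\mathbb T^d\to[0,1]$, equal to $1$ near $\Sigma$ and with supports shrinking to $\Sigma$, such that $|x_j||\nabla\eta_n|+x_j^2|b\cdot\nabla\eta_n|\lesssim1$ for $|x_j|\le1/2$. Then $D^o$ is also admissible.*

*Proof.* **Condition (A1).** By (2.1), the bracket of two functions of the same parity vanishes. Hence

$$
[u,v]=[u^e,v^o]+[u^o,v^e].
$$

By Lemma 2.1, this is zero when $u,v\in D^e$. Conversely, suppose that $[u,v]=0$ for all $u\in D^e$. For every $w\in\mathcal W$ we get $[w,v^o]=[w^e,v]=0$. Lemma 2.1 gives $v^o\in\mathcal W_0$, that is, $v\in D^e$. The proof for $D^o$ is the same with the parities exchanged.

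**A reduction for (A2).** Call a Lipschitz function *flat* if it is locally constant in a neighbourhood of $\Sigma$. An odd flat function vanishes near $\Sigma$.

Let $K_i$ be the projection of $\Sigma$ on the $i$-th axis. For large $n$ set

$$
X_{i,n}(s)=c_{i,n}\int_0^s\mathbf 1_{\{\operatorname{dist}(t,K_i)>1/n\}}\,dt,
$$

where $c_{i,n}$ is chosen so that $X_{i,n}(1)=1$. Since $K_i$ is compact and null, $c_{i,n}\to1$. The map $X_n(x)=(X_{i,n}(x_i))_i$ is a Lipschitz map of the torus to itself. It is locally constant near $\Sigma$, and it commutes with $R$ because $K_j=\{0\}$. For smooth $\phi$, the functions $\phi\circ X_n$ are flat, inherit any parity of $\phi$, and converge boundedly to $\phi$.

By Lemma 2.2, it therefore suffices to prove $\mathcal E_\beta(u,\varphi)=0$ when $\varphi$ is flat and, in addition, $u^o$ is flat (for $D^e$) or $u^e$ is flat (for $D^o$).

**Condition (A2) for $D^e$.** Both $u^o$ and $\varphi^o$ vanish near $\Sigma$. By Lemma 2.2,

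$$
\mathcal E_\beta(u,\varphi)=\langle Bu^e,\beta'(u^e)\varphi^e\rangle+\int\beta(u^e)\,b\cdot\nabla\varphi^e .
$$

Each term pairs an odd distribution with an even function, so each is zero.

**Condition (A2) for $D^o$.** Near $\Sigma$, the function $u^e$ takes finitely many values, on disjoint open sets. Splitting $\varphi$ with flat cutoffs supported in these sets, we may assume that $u^e$ equals a constant $c$ near $\operatorname{supp}\varphi$. Put

$$
w=u^o,\qquad\gamma(s)=\beta(c+s)-\beta(c)-\beta'(c)s .
$$

Then $|\gamma(s)|\lesssim s^2$ and $|\gamma'(s)|\lesssim|s|$. Since affine functions have no defect, Lemma 2.2 gives

$$
\mathcal E_\beta(u,\varphi)=\mathcal E_\gamma(w,\varphi)=\mathcal E_\gamma(w,\varphi\eta_n).
$$

For large $n$ we have $\nabla\varphi=0$ on $\operatorname{supp}\eta_n$. The assumption on $\eta_n$ then yields

$$
\|\gamma'(w)\varphi\eta_n\|_{H^1}^2+\int|\gamma(w)|\,|b\cdot\nabla(\varphi\eta_n)|\lesssim\int_{\operatorname{supp}\eta_n}\Big(|\nabla w|^2+\frac{w^2}{x_j^2}\Big).
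$$

As $w$ is odd, Hardy's inequality gives $\int w^2/x_j^2\le4\int|\partial_jw|^2$. The right-hand side above therefore tends to zero. Since $Bw\in H^{-1}$, we conclude that $\mathcal E_\beta(u,\varphi)=0$. ∎

### 4.3. Distinct solutions

*Proof of Theorem 1.1.* Let $b$ be the field of Section 3. By Proposition 3.1 and Lemma 4.2, both $D^e$ and $D^o$ are admissible. They differ, because $u\in D^e$ and $v\in D^o$ satisfy $[u,v]\neq0$. Lemma 4.1 provides two different semigroups $S^1,S^2$, which proves assertion 1.

Fix $T>0$ and let

$$
E_T=\{\theta_{\rm in}\in L^2:S^1_t\theta_{\rm in}=S^2_t\theta_{\rm in}\text{ for all }t\le T\}.
$$

This is a closed subspace of $L^2$. It is proper, since semigroups that agree on $[0,T]$ agree for all times. Hence $E_T\cap C^\infty$ is a proper closed subspace of $C^\infty$, and its complement is open and dense.

For $\theta_{\rm in}$ in this complement, choose $t_0\le T$ with $S^1_{t_0}\theta_{\rm in}\ne S^2_{t_0}\theta_{\rm in}$. For $s\in[0,t_0]$ define

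$$
\theta^s(t)=\begin{cases}S^1_t\theta_{\rm in},&t\le s,\\ S^2_{t-s}S^1_s\theta_{\rm in},&t\ge s.\end{cases}
$$

Each $\theta^s$ is a renormalized solution, because (1.2) is additive over time intervals. The curve $s\mapsto\theta^s(t_0)$ is continuous in $L^2$ and has different endpoints, so it takes a continuum of values. ∎

## 5. The velocity field on $\mathbb T^3$

### 5.1. Construction of the velocity field

We use coordinates $(x,y,z)$, and polar coordinates $(r,\vartheta)$ for $(x,y)\in[-1/2,1/2]^2$. Take $K$ and $U$ from Lemma 2.3 with $N(r)=1/(r\Lambda(r))$. The set $\Sigma=\{(0,0)\}\times K$ is thin.

Let $\sigma$ be smooth and odd, with $\sigma(s)=1$ for $s\ge1/4$. Let $\chi$ be smooth, with $\chi=1$ on $[0,1/4]$ and $\chi=0$ on $[1/3,\infty)$. For $r>0$ define

$$
\Gamma(\vartheta)=\sigma(\cos2\vartheta),\qquad b=\nabla\big(\chi(r)\Gamma(\vartheta)\big)\times\nabla\big(U(z,r)\big).
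$$

This field is periodic, smooth and divergence-free for $r>0$. By (2.3),

$$
|b|\lesssim\frac{\Lambda(r)}r\,\mathbf 1_{\{\operatorname{dist}(z,K)\le r\le1/3\}},\qquad|\{z:\operatorname{dist}(z,K)\le r\}|\lesssim\frac1{\Lambda(r)}.\tag{5.1}
$$

In particular, $b$ extends smoothly by zero to the points of the axis outside $\Sigma$. Both reflections $x\mapsto-x$ and $y\mapsto-y$ reverse $b$, because they preserve the two scalar functions in its definition and reverse orientation.

### 5.2. Main properties

**Proposition 5.1.** *The field $b$ is divergence-free on $\mathbb T^3$ and belongs to $Z_\alpha$ for every $\alpha>2$. There are $u,v\in\mathcal W$, with $u$ even in $y$ and $v$ even in $x$, such that $[u,v]=8$.*

*Proof.* By (5.1), for $\alpha>2$,

$$
\int\Phi_\alpha(|b|)\lesssim\int_0^{1/3}\frac{\Lambda^2}{r^2\lambda^\alpha}\,\frac{r\,dr}{\Lambda}\le\int_{100}^\infty\lambda^{1-\alpha}\log^2\lambda\,d\lambda<\infty .
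$$

For $0<r<1/4$, the field vanishes unless $|x|,|y|\ge r/2$, and its radial component is

$$
b\cdot e_r=\frac{\Gamma'(\vartheta)}r\,\partial_zU(z,r).\tag{5.2}
$$

The integrals of $\Gamma'$ over the four quadrants are $-2,2,-2,2$. Therefore

$$
\int_0^{2\pi}\omega\,\Gamma'\,d\vartheta=0\quad\text{for }\omega\in\{1,\operatorname{sgn}x,\operatorname{sgn}y\},\qquad\int_0^{2\pi}\operatorname{sgn}(xy)\,\Gamma'\,d\vartheta=-8.\tag{5.3}
$$

A smooth $\varphi$ equals $\varphi(0,0,z)+O(\varepsilon)$ on $\{r=\varepsilon\}$. So (2.4), (5.2) and (5.3) give

$$
\int_{\{r=\varepsilon\}}\omega\,\varphi\,b\cdot e_r\,dS=O(\varepsilon)\qquad\text{for }\omega\in\{1,\operatorname{sgn}x,\operatorname{sgn}y\}.\tag{5.4}
$$

With $\omega=1$, the divergence theorem on $\{r>\varepsilon\}$ shows that $\operatorname{div}b=0$ on $\mathbb T^3$.

Let $\varrho=\max\{r,\operatorname{dist}(z,K)\}$ and $\psi(r)=\chi(2r)$, and set

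$$
u=\psi(r)\,\sigma(x/\varrho),\qquad v=\psi(r)\,\sigma(y/\varrho).
$$

These functions have the stated parities. They are bounded and locally Lipschitz outside $\Sigma$, with gradients $\lesssim1/\varrho$. By (5.1), $|\{\varrho\le t\}|\lesssim t^2/\Lambda(t)$. Hence

$$
\int\varrho^{-2}\lesssim\sum_{k\ge0}\frac1{\Lambda(2^{-k})}<\infty,
$$

and $u,v\in H^1$.

Where $b\ne0$ and $r<1/4$ we have $\varrho=r$, so $u=\psi\operatorname{sgn}x$ and $v=\psi\operatorname{sgn}y$ there. For $0<r<1/4$, the field $b$ vanishes near the planes where these signs jump. The divergence theorem on $\{r>\varepsilon\}$ and (5.4) thus give

$$
Bu=\operatorname{sgn}(x)\,b\cdot\nabla\psi,\qquad Bv=\operatorname{sgn}(y)\,b\cdot\nabla\psi .
$$

Both right-hand sides are bounded, so $u,v\in\mathcal W$. Finally, (2.4), (5.2) and (5.3) yield

$$
[u,v]=\int\operatorname{sgn}(xy)\,b\cdot\nabla(\psi^2)=-8\int_0^{1/4}(\psi^2)'\,dr=8.\qquad∎
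$$

## 6. Proofs of Theorem 1.2 and Corollary 1.5

*Proof of Theorem 1.2.* The set $\Sigma$ lies in both planes $\{x=0\}$ and $\{y=0\}$. Apply Lemma 4.2(1) to each of the two reflections. We obtain two admissible spaces, one containing the function $u$ of Proposition 5.1 and the other containing $v$. They differ because $[u,v]\ne0$. We conclude by Lemma 4.1 and the argument of Section 4.3. ∎

*Proof of Corollary 1.5.* Let $D$ be admissible. The operator $-\Delta+B:D\to H^{-1}$ is a compact perturbation of the isomorphism $P$, so it is Fredholm of index zero. Its kernel consists of the constants, since $\langle(-\Delta+B)u,u\rangle=\|\nabla u\|_2^2$. Its range is contained in the mean-zero distributions. It is therefore an isomorphism between the mean-zero parts of $D$ and of $H^{-1}$.

Our two admissible spaces give two different continuous inverses. By density, these differ on some smooth mean-zero $f$. Both resulting solutions satisfy $\int|\nabla u|^2=\int fu$.

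It remains to prove boundedness. By (A2) with $\varphi=1$, we have $\int\beta''(u)|\nabla u|^2=\int f\beta'(u)$. Letting $\beta''$ increase to $\mathbf 1_{(k,\infty)}$, with $\beta'(k)=0$, gives

$$
\int|\nabla(u-k)_+|^2=\int f\,(u-k)_+ .
$$

Put $A(k)=|\{u>k\}|$. Once $A(k)\le1/2$, the Sobolev–Poincaré and Hölder inequalities give $\|(u-k)_+\|_6\lesssim A(k)^{5/6}$. Hence $(l-k)^6A(l)\lesssim A(k)^5$ for $l>k$. By Stampacchia's iteration lemma, $A(k)=0$ for large $k$. The same argument applies to $-u$. ∎

## 7. Proof of Theorem 1.3

In both cases we bound an error term by a quantity $\epsilon(\tau)\ge0$ and prove that

$$
\int_e^\infty\epsilon(\tau)\,\frac{d\tau}{\tau\log\tau}<\infty.\tag{7.1}
$$

This forces $\epsilon(\tau_n)\to0$ along some sequence $\tau_n\to\infty$.

We shall use the inequality

$$
\frac{s^{2/\alpha}\,t^{2-2/\alpha}}{\log t}\lesssim\Phi_\alpha(s)+t^2\qquad\text{for }s\ge0,\ t\ge e,\ \alpha\in\{2,4\}.\tag{7.2}
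$$

If $s\le t^2$, then $\log(e+s)\lesssim\log t$, and (7.2) is Young's inequality. If $s>t^2$, the left-hand side is at most $s^{3/2}\lesssim\Phi_\alpha(s)$.

Functions on $\mathbb T^d$ are regarded as periodic functions on $\mathbb R^d$, and $\mathcal M$ denotes the centred Hardy–Littlewood maximal operator.

### 7.1. Autonomous planar fields

**Proposition 7.1.** *If $b\in Z_4(\mathbb T^2)$ is divergence-free, then $\langle Bu,u\rangle=0$ for every $u\in\mathcal W$.*

The exponent $4$ comes from Step 2 below. On each square where the truncation is active, we either accept the error or remove the corresponding values from the test function, whichever costs less.

*Proof.* Write $Bu=\operatorname{div}F$ with $F\in L^2(\mathbb T^2;\mathbb R^2)$. Then

$$
\int F\cdot\nabla\phi=\int u\,b\cdot\nabla\phi\qquad\text{for all Lipschitz }\phi,\tag{7.3}
$$

and we must show that $\int F\cdot\nabla u=0$. Set

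$$
G=(\mathcal M|\nabla u|^{3/2})^{2/3},\qquad b^*=(\mathcal M|b|^{3/2})^{2/3}.
$$

The maximal theorem gives $G\in L^2$. The weak-type inequality $|\{b^*>s\}|\lesssim s^{-3/2}\int_{\{|b|>s/2\}}|b|^{3/2}$ and Fubini's theorem give

$$
\int\Phi_4(b^*)\lesssim1+\int_{\{2|b|>e\}}|b|^{3/2}\int_e^{2|b|}\frac{ds}{s^{1/2}\log^4s}\lesssim1+\int\Phi_4(|b|)<\infty .
$$

Let $O_\tau$ be the open set $\{G>\tau\}$, and put

$$
\epsilon(\tau)=\tau^{3/2}\int_{O_\tau}(b^*)^{1/2}.
$$

By Fubini's theorem, the integral in (7.1) is $\lesssim\int_{\{G>e\}}(b^*)^{1/2}G^{3/2}/\log G$. This is finite by (7.2) with $\alpha=4$.

**Step 1: Lipschitz truncation.** Let $\tau$ be large and $z\notin O_\tau$. Apply the Sobolev–Poincaré inequality on the balls $B(z,2^{-k}r)$ and sum over $k$. This shows that the averages of $u$ on these balls converge to a value $u(z)$, and that

$$
\Big(\frac1{r^2}\int_{B(z,r)}|u-u(z)|^3\Big)^{1/3}\lesssim\tau r\qquad\text{for all }r>0.\tag{7.4}
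$$

Comparing two such balls shows that $u$ is $C\tau$-Lipschitz on the complement of $O_\tau$. Let $v$ be a periodic $C\tau$-Lipschitz extension. Then $v=u$ and $\nabla v=\nabla u$ a.e. outside $O_\tau$.

Decompose $O_\tau\subset\mathbb T^2$ into Whitney squares $Q$, of side $r_Q$. Each $Q$ lies in a ball of radius $Cr_Q$ centred outside $O_\tau$. So (7.4) gives $\|u-v\|_{L^3(Q)}\lesssim\tau r_Q^{5/3}$. Also $\|b\|_{L^{3/2}(Q)}\lesssim r_Q^{4/3}\inf_Qb^*$. By Hölder's inequality,

$$
m_Q:=\int_Q|u-v||b||\nabla v|\lesssim\tau^2r_Q^3\inf_Qb^* .
$$

The image $v(Q)$ is an interval of length $|v(Q)|\lesssim\tau r_Q$. Therefore

$$
\sum_Q\min\{m_Q,|v(Q)|\}\le\sum_Q\big(m_Q|v(Q)|\big)^{1/2}\lesssim\tau^{3/2}\sum_Qr_Q^2\inf_Q(b^*)^{1/2}\le\epsilon(\tau).\tag{7.5}
$$

**Step 2: removing a small set of values.** Call $Q$ *bad* if $m_Q>|v(Q)|$. Let $E\subset\mathbb R$ be the union of the intervals $v(Q)$ over the bad squares. By (7.5),

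$$
|E|+\sum_{Q\text{ not bad}}m_Q\lesssim\epsilon(\tau).\tag{7.6}
$$

For $i=0,1$ let $\Theta_i(s)=\int_0^st^i\,\mathbf 1_{E^c}(t)\,dt$. Recall that the gradient of a Sobolev function vanishes a.e. on the preimage of a null set. The functions $\Theta_i(v)$ are Lipschitz, with $\nabla\Theta_i(v)=v^i\mathbf 1_{E^c}(v)\nabla v$ a.e.

Use $\phi=\Theta_0(v)$ in (7.3) and subtract the identity $\int b\cdot\nabla\Theta_1(v)=0$. This gives

$$
\int\mathbf 1_{E^c}(v)\,F\cdot\nabla v=\int\mathbf 1_{E^c}(v)\,(u-v)\,b\cdot\nabla v .
$$

The integrand on the right vanishes outside $O_\tau$ and on every bad square. By (7.6), the right-hand side is $O(\epsilon(\tau))$. Since $|\nabla u|+|\nabla v|\lesssim G$ a.e. on $O_\tau$, we obtain

$$
\Big|\int F\cdot\nabla u\Big|\lesssim\epsilon(\tau)+\int_{O_\tau}|F|\,G+\int_{\{u\in E\}}|F||\nabla u| .
$$

**Step 3: conclusion.** Let $\tau=\tau_n\to\infty$ with $\epsilon(\tau_n)\to0$. The first two terms tend to zero. The finite measure $A\mapsto\int_{\{u\in A\}}|F||\nabla u|$ on $\mathbb R$ is absolutely continuous, by the fact recalled in Step 2. Since $|E|\to0$ by (7.6), the third term tends to zero as well. ∎

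*Proof of Theorem 1.3(a).* Let $w$ be the difference of two weak solutions, extended by zero to $t<0$. It solves the equation on $(-\infty,T)\times\mathbb T^2$. Let $w_\varepsilon$ be its mollification in time at scale $\varepsilon$.

For $t<T-\varepsilon$, the function $w_\varepsilon$ is smooth in time with values in $H^1$. Because $b$ is autonomous,

$$
Bw_\varepsilon=\Delta w_\varepsilon-\partial_tw_\varepsilon\in H^{-1}.
$$

Proposition 7.1 gives $\frac d{dt}\|w_\varepsilon\|_2^2=-2\|\nabla w_\varepsilon\|_2^2\le0$. As $w_\varepsilon=0$ for $t<-\varepsilon$, it vanishes identically. Letting $\varepsilon\to0$ gives $w=0$. ∎

### 7.2. General fields

*Proof of Theorem 1.3(b).* Let $w$ be the difference of two weak solutions, normalized so that $|w|\le1$. A subscript $\varepsilon$ now denotes convolution in space with a standard mollifier $\kappa_\varepsilon$ supported in $B(0,\varepsilon)$.

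The function $w_\varepsilon$ is absolutely continuous in time, vanishes at $t=0$, and solves $\partial_tw_\varepsilon+\operatorname{div}(bw)_\varepsilon=\Delta w_\varepsilon$. Multiply by $w_\varepsilon$ and use $\operatorname{div}b_\varepsilon=0$ to get

$$
\int_0^T\!\!\int|\nabla w_\varepsilon|^2\le\int_0^T\!\!\iint\kappa_\varepsilon(x-x')\big(w(x')-w_\varepsilon(x)\big)\,b(x')\cdot\nabla w_\varepsilon(x)\,dx'\,dx\,dt.\tag{7.7}
$$

Let $G(t,\cdot)=e+\mathcal M|\nabla w(t,\cdot)|$, so that $G\in L^2_{t,x}$. By the Poincaré inequality on dyadic balls, for a.e. $(t,x')$ the average of $|w-w(x')|$ over $B(x',2\varepsilon)$ is $\lesssim\min\{\varepsilon G(t,x'),1\}$. Consequently, for $|x-x'|\le\varepsilon$,

$$
|w(x')-w_\varepsilon(x)|+\varepsilon|\nabla w_\varepsilon(x)|\lesssim\min\{\varepsilon G(t,x'),1\}.
$$

With $\tau=1/\varepsilon$, the right-hand side of (7.7) is thus bounded by a multiple of

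$$
\epsilon(\tau):=\frac1\tau\int_0^T\!\!\int|b|\min\{G,\tau\}^2 .
$$

Now

$$
\int_e^\infty\frac{\min\{G,\tau\}^2}{\tau^2\log\tau}\,d\tau\lesssim\frac G{\log G},
$$

and $|b|\,G/\log G$ is integrable by (7.2) with $\alpha=2$. So (7.1) holds. Passing to the limit in (7.7) along $\varepsilon=1/\tau_n$ gives $\nabla w=0$. The spatial mean of $w$ is zero for almost every time, and hence $w=0$. ∎
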